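# Loopless Generation of Gray Sequences under Arbitrary Order Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knuth and Ruskey showed how to list the order ideals of a poset with bounded work per ideal, changing one element at a time, provided that the Hasse diagram is a forest. We remove the hypothesis at the least possible price: The ideals of *every* finite poset can be listed cyclically, in constant worst-case time per ideal, with at most two elements changing at each step. The memory and the expected initialization time are linear in the size of the Hasse diagram. The same results hold for antichains.

&nbsp;

Given an acyclic digraph on $P=\{1,\ldots,n\}$, let us call a bit string $a_1\ldots a_n$ a *pattern* if $a_j\le a_k$ for every arc $j\to k$. Knuth and Ruskey [9], extending work of Koda and Ruskey [10], considered *spiders*, the digraphs whose underlying graphs are forests. They proved that the patterns of a spider form a Gray path, in which one bit changes per step. They also showed that this path can be generated *looplessly*, that is, in constant worst-case time per step, after $O(n)$ steps of initialization.

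Their example

$$1\to2,\qquad 1\to3,\qquad 2\to4,\qquad 3\to4,$$

which we shall call the diamond, has four patterns of even weight and only two of odd weight. So a general method must sometimes change two bits at once.

Pruesse and Ruskey [11] proved that two bits always suffice, but their algorithm spends $O(n)$ time per pattern. Constant time with two changes was achieved for interval orders [7], and time proportional to the maximum degree for general posets [6]. Squire [12] obtained $O(\log n)$ amortized time with no Gray condition, and [9] asks whether $O(1)$ is possible. Brenner and Fink [1] recently answered that question affirmatively, for both ideals and antichains, with listings that change up to *three* elements per step (see the account in [2]).

We shall reduce three to two, while keeping the linear resources that suffice for spiders. Call an arc *redundant* if the other arcs imply it. Our machine is the usual random-access machine with words of $\Theta(\log(m+n))$ bits.

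> **Theorem.** *Consider an acyclic digraph with $n\ge1$ vertices and $m$ arcs, none of them redundant.*
>
> (a) *If an unconstrained bit $a_0$ is adjoined, all strings $a_0a_1\ldots a_n$ that satisfy the constraints can be generated looplessly, in a cyclic order that changes one bit per step.*
>
> (b) *The patterns $a_1\ldots a_n$ can be generated looplessly, once each, in a cyclic order that changes at most two bits per step.*
>
> *Both algorithms use $O(m+n)$ words of memory. They can be launched in $O(m+n)$ expected time, or deterministically in $O(n+m\log n)$ time. After launching they are deterministic.*

For an arbitrary acyclic digraph with $N$ patterns, redundant arcs allowed, we shall also obtain listing (b) deterministically in total time $O(m+N)$ and memory $O(m+n)$.

The cycle itself is that of Pruesse and Ruskey; the contribution here is its implementation. No priority is claimed for constant time as such, nor for the general ideas of charging work to small antichains and of comparing elements with a chain, which to our knowledge occur in [1]. We also borrow the racing of searches from Even and Shiloach [4], and output buffering from Uno [13].

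Section 1 describes the cycle. Section 2 gives a simple way to find its subproblems, and Section 3 proves the inequality that pays for finding them. This yields constant amortized time in Section 4. Section 5 adds a search whose cost can be repaid at once, so that Section 6 can make the algorithm loopless. Section 7 deals with initialization, Section 8 gives two applications, and Section 9 says what remains open.

**1. The cycle.** Write $j\prec k$ if $j\ne k$ and there is a directed path from $j$ to $k$. The words "below," "above," and "minimal" will refer to $\prec$, while "smaller," "larger," $\min$, and $\max$ refer to vertex numbers. If $j\to k$, we call $j$ a *lower cover* of $k$, and $k$ an *upper cover* of $j$. Since no arc is redundant, the lower covers of a vertex form an antichain, and so do its upper covers.

We identify a pattern with the set of positions of its 0s. These sets are the *ideals*, the sets closed downward. For $S\subseteq P$, let $N(S)$ be the number of ideals of the subposet $S$, which is also its number of antichains. Let $\alpha_k(S)$ count the antichains of $S$ that have at most $k$ elements, including the empty one.

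Number the vertices by topological sorting with a first-in-first-out queue. Let $p(z)$ be the largest vertex below $z$, or 0 if there is none. A nonzero $p(z)$ is a lower cover of $z$, and $z$ enters the queue when $p(z)$ leaves it. Hence

$$p(1)\le p(2)\le\cdots\le p(n).\tag{1}$$

Say that $Q\subseteq P$ is a *region* if the conditions $z\in Q$, $v\prec z$, and $v\ge\min Q$ imply $v\in Q$. For example, $P$ is a region. A directed path between two vertices of a region stays inside it. Furthermore, $z\in Q$ is minimal in $Q$ if and only if $p(z)<\min Q$; otherwise $p(z)\in Q$.

For a nonempty region $Q$ define

$$x=\min Q,\qquad R=Q\setminus\{x\},\qquad L=\{z\in R: x\not\prec z\},\qquad y=\min R,$$

with the convention $\min\emptyset=0$. We call $x$ the *pivot*. Both $R$ and $L$ are regions. If $L$ is nonempty, its smallest element $z$ is minimal in $Q$, so $p(y)\le p(z)<x$ by (1). Then $y$ is minimal in $Q$ too, and $y=\min L$. Thus $L\neq\emptyset$ if and only if $R\ne\emptyset$ and $p(y)<x$, a condition that we can test in constant time.

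Now define a word $W(Q)$ over the symbols $0,1,\ldots,n$, using a bar to denote reversal. The word $W(\emptyset)$ is empty, and otherwise

$$W(Q)=\begin{cases}y\;W(R)\;x,&\text{if }L=\emptyset;\\[2pt] 0\;\overline{W(R)}\;x\;W(L),&\text{if }L\ne\emptyset.\end{cases}\tag{2}$$

The symbol $k$ means "insert $k$ if it is absent, delete it if it is present." Let $\Gamma(Q)$ consist of the sets $I$ and $I\cup\{0\}$, where $I$ is an ideal of $Q$. We claim that *$W(Q)$ leads from $\{\min Q\}$ to $\{0\}$, visiting each nonempty member of $\Gamma(Q)$ exactly once.*

This is clear when $Q=\emptyset$. Otherwise the members of $\Gamma(Q)$ that contain $x$ are obtained by adding $x$ to the members of $\Gamma(R)$, and the others form $\Gamma(L)$. If $L=\emptyset$, we go from $\{x\}$ to $\{x,y\}$, then by induction to $\{x,0\}$, then to $\{0\}$. If $L\ne\emptyset$, we go from $\{x\}$ to $\{x,0\}$, then backward through $W(R)$ to $\{x,y\}$, then to $\{y\}=\{\min L\}$, and through $W(L)$ to $\{0\}$. The claim follows, and $W(Q)$ has length $2N(Q)-2$.

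Consequently $1\,W(P)\,0$ describes a cycle as required in part (a). Exactly one of $I$ and $I\cup\{0\}$ has even size, so we obtain the cycle of part (b) by reading two symbols at a time and ignoring $a_0$. For the diamond the symbols are $12\ 03\ 40\ 42\ 03\ 10$, and the patterns are

$$1111,\ 0011,\ 0001,\ 0000,\ 0101,\ 0111.$$

**2. Scanning.** The main difficulty in carrying out (2) is to find $L$. Suppose that $Q$ is available as an increasing list, and that every vertex has a fixed decreasing list of its lower covers in $P$. The *scan* of $Q$ sets $t:=x$ and treats the elements $z$ of $R$ in increasing order, as follows.

1. If $p(z)>t$, stop. Otherwise *examine* $z$, by doing steps 2 and 3.
2. Read the lower covers of $z$, passing over those that exceed $x$ and have been accepted, until some other cover is met or the list ends.
3. If the list has ended, or if that cover is less than $x$, accept $z$ and set $t:=z$. Otherwise reject $z$.

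Every lower cover of $z$ that exceeds $x$ belongs to $Q$ and has already been judged. By induction, an examined vertex is rejected if and only if it is above $x$.

Nothing is lost by stopping at $z$. For if $z'$ were the smallest element of $L$ with $z'\ge z$, we would have $p(z')>t\ge x$ by (1). Then $p(z')$ would be an unaccepted element of $L$ smaller than $z'$, which is impossible.

Hence the scan accepts precisely $L$, and it examines precisely those $z\in R$ for which $p(z)\le\max(L\cup\{x\})$. In particular, *it examines every upper cover $z$ of $x$ in $Q$*, because $p(z)$ is then either $x$ or an element of $L$. It also reads every arc inside $L$.

**3. The cost of scanning.** One scan may reject far more vertices than it accepts, but the total waste is limited. Fix a region $Q$. For each $x\in Q$, let $s(x)$ be the time needed to scan the region $\{z\in Q:z\ge x\}$, and let $L_x$ be the set accepted. We shall prove that

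$$\sum_{x\in Q}s(x)=O\bigl(\alpha_8(Q)\bigr).\tag{3}$$

Give $x$ the *budget* $b_x=\alpha_3(L_x)$. Adding $x$ to an antichain of $L_x$ produces an antichain whose smallest element is $x$, so $\sum b_x\le\alpha_4(Q)$. We may therefore disregard any cost of $O(b_x)$ incurred by $x$.

Define *levels* in $Q$ by setting $\ell(z)=0$ if $z$ is minimal in $Q$, and $\ell(z)=\ell(p(z))+1$ otherwise. By (1) and induction, $\ell$ is nondecreasing along $Q$. If $v\prec z$ in $Q$, then $v\le p(z)$, so $\ell(v)<\ell(z)$. Thus each level is an antichain. If level $j$ has $w_j$ elements, it follows that

$$\sum_j w_j^k=O\bigl(\alpha_k(Q)\bigr)\qquad\text{for each fixed }k\ge1.\tag{4}$$

Let $t_x=\max(L_x\cup\{x\})$ and $h_x=\ell(t_x)$. The chain $t_x,\ p(t_x),\ p(p(t_x)),\ldots$ supplies an element of $L_x$ on each level $j$ with $\ell(x)<j\le h_x$.

Our first step is to show that

$$s(x)=O\Bigl(b_x+\sum_{j=\ell(x)}^{h_x+1}w_j^2\Bigr).\tag{5}$$

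All examined vertices lie on the levels in this sum, so we need only count the covers that are passed over in step 2. If there are any for $z$, they form an antichain of $L_x$ containing $p(z)$. Let $\omega(v)$ be the greatest size of an antichain of $L_x$ containing $v$, and let $d(v)$ count the $z\in Q$ with $p(z)=v$. Then the number of covers passed over is at most

$$\sum_{v\in L_x}d(v)\,\omega(v)\le\sum_{v\in L_x}d(v)^2+\sum_{v\in L_x}\omega(v)^2.$$

The vertices on level $j-1$ contribute at most $w_j^2$ to the first sum on the right. Each $v$ lies in at least $1+\binom{\omega(v)}2\ge\omega(v)^2/4$ of the antichains counted by $b_x$, so the second sum is at most $12b_x$. This proves (5).

Next we show that few vertices with small budgets can reach a given level:

$$\#\{x:\ \ell(x)<j\le h_x\text{ and }b_x<\rho\}\le7\rho\,w_j.\tag{6}$$

Fix $v$ on level $j$, and consider an $x$ with $\ell(x)<j$ and $v\in L_x$. Put $r=j-\ell(x)$. Let $i$ be the number of vertices $x'\ge x$ on level $\ell(x)$ that are incomparable with $v$. The pair $(r,i)$ determines $x$.

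The first $r$ vertices of the chain $v,p(v),\ldots$ are incomparable with all these $x'$. They belong to $L_x$, and so do the $i-1$ vertices $x'\ne x$. By choosing one chain vertex and at most two of the latter, we find that

$$b_x\ge r\Bigl(1+\binom i2\Bigr)\ge ri^2/4.$$

Fewer than $\sum_{i\ge1}4\rho/i^2<7\rho$ pairs satisfy $ri^2<4\rho$. Summing over $v$ gives (6).

It remains to add up the terms $w_j^2$ in (5) over all $x$. They are of three kinds.

*Near terms*, with $j\le\ell(x)+1$, contribute at most $\sum_j w_j(w_j^2+w_{j+1}^2)$. This is $O(\alpha_3(Q))$ by (4).

*Final terms* have $j=h_x+1>\ell(x)+1$. Such a term is within budget unless $b_x<w_j^2$. By (6), applied to level $j-1$, the exceptions contribute at most $\sum_j7w_{j-1}w_j^4=O(\alpha_5(Q))$.

*Middle terms* have $\ell(x)+1<j\le h_x$. Put $u=h_x-j+1$, so that $1\le u\le|L_x|\le b_x$. For fixed $x$, the terms for which at least half of level $j$ lies in $L_x$ total $O(b_x)$, because that part of the level is an antichain of $L_x$. The terms for which $uw_j^4\le b_x$ total at most

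$$\sum_{u=1}^{b_x}\sqrt{b_x/u}\le2b_x.$$

Call the other middle terms *hard*. Fix a level $j$ that has hard terms, and choose one whose value $u=u_j$ is greatest. Every hard term of this level has $b_x<u_jw_j^4$, so by (6) they contribute at most $7u_jw_j^7$ altogether.

For the chosen $x$, more than half of level $j$ lies above $x$. Also $L_x$ contains a chain of $u_j$ vertices on levels $j,\ldots,h_x$. A vertex of level $j$ that is above $x$ cannot be below any of these chain vertices, since they are not above $x$. Nor can it be above one of them, because of its level. So we can combine any one chain vertex with any nonempty set of at most seven such vertices. This gives $\Omega(u_jw_j^7)$ antichains of size at most 8 whose lowest level is $j$. Different values of $j$ give different antichains, so the hard terms total $O(\alpha_8(Q))$. The proof of (3) is complete.

**4. Implementation in linear space.** We emit $W(Q)$ or its reverse by a recursive procedure that follows (2), making no calls on empty regions. The current region $Q$ is kept as a doubly linked increasing list. Each $v\in Q$ also has a doubly linked list of its arcs to upper covers *in $Q$*.

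A *call* consists of a step from $Q$ to $R$ or to $L$, an execution of the procedure on that region, and the undoing of the step. Every overwritten field is saved on a stack, so undoing costs no more than doing, up to a constant factor. Let

$$\mu(S)=\sum_{z\in S}(1+\deg z),\qquad K=\mu(P)=n+2m,$$

where $\deg z$ counts all arcs of the original digraph that touch $z$.

A *right step*, from $Q$ to $R$, unlinks $x$. We allow it an additional constant amount of time for each upper cover of $x$ in $Q$, to be used in Section 5. Its cost is $O(1+\deg x)=O(\mu(Q)-\mu(R))$. By Section 2, its cost is also at most a constant times the cost of scanning $Q$.

A *left step*, from $Q$ to $L$, can be prepared in two ways.

- The scan finds $L$ and the arcs inside it. We can then relink the vertex list and rebuild the arc lists of the vertices in $L$.
- The *upward search* follows the arc lists from $x$ to find $U=Q\setminus L$, and reads the lower covers of all vertices in $U$. This takes $O(\mu(U))$ time. We can then unlink the vertices of $U$ and the arcs from $L$ to $U$. (A lower cover $v$ of a vertex in $U$ lies in $L$ if and only if $v>x$ and $v\notin U$.)

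In either case the update takes time at most proportional to the search. The searches themselves write only in their own scratch space. We run them as coroutines, one instruction each in turn, until one finishes. Then we perform the winner's update and erase the scratch marks. A left step therefore costs $O(\mu(Q)-\mu(L))$, and it also costs at most a constant times the cost of scanning $Q$.

The differences of $\mu$ telescope along nested calls, so the stack never holds more than $O(K)$ words. Each race ends within $O(K)$ instructions, so $O(K)$ words of scratch space suffice. We claim also that

$$\text{the procedure runs in }O\bigl(N(Q)\bigr)\text{ time on every region }Q.\tag{7}$$

If we follow right steps from $Q$, each $x\in Q$ becomes the pivot once. By (3) the time spent is $O(\alpha_8(Q))$, apart from the executions on the regions $L_x$. Repeating this argument inside those regions, we meet each of the sets

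$$Q^A=\{z\in Q: z\text{ is larger than, and incomparable with, every element of }A\}$$

at most once for each antichain $A$ of $Q$. Hence the time is $O\bigl(\sum_A\alpha_8(Q^A)\bigr)$. This sum counts the ways to cut an antichain of $Q$, written in increasing order, into a prefix and a suffix of length at most 8. So it is at most $9N(Q)$, proving (7).

**5. A third search.** The bound (7) allows work to be repaid at a distant time. Consider two disjoint chains of length $r$, together with $r^2$ further vertices that cover both of their tops. When $Q$ is a final segment of $P$ and the pivot is in the first chain, $L$ is a piece of the second chain and has at most $r+1$ ideals. Yet both searches inspect all $r^2$ top vertices. These steps cost $\Theta(r^3)$ in all, although $K=O(r^2)$.

We shall therefore enter a third search in the race, one that never looks at the vertices to be rejected. It will guarantee that

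$$\text{a left step from }Q\text{ to }L\text{ costs }O\bigl(N(L)\bigr).\tag{8}$$

The idea is to run through the antichains of the part of $L$ already found, asking for each one which vertices have exactly that set of lower covers.

Build, once and for all, the trie of all prefixes of the decreasing lists of lower covers. It has at most $m+1$ nodes. Each node points to its parent, and a static dictionary finds the child with a given letter, if there is one, in constant time. Every vertex *resides* at one node, and each node has a doubly linked list of its residents. We maintain the following invariant.

> *Each $z\in Q$ resides at the node that spells its lower covers in $Q$. Every other vertex resides at the root, or at a node whose spelling includes a vertex outside $Q$.*

In a right step, each upper cover of $x$ in $Q$ moves to the parent of its node, since $x$ was its last letter. In a left step nobody needs to move. Indeed, a vertex of $L$ keeps all the lower covers that it had in $Q$; the pivot is at the root; and every other vertex of $Q\setminus L$ has a lower cover in $Q\setminus L$.

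We also need a way to run through antichains. The *antichain tree* of a set $S$ has the antichains of $S$ as nodes, and the parent of a nonempty antichain is obtained by deleting its smallest element. We claim that *this tree can be traversed in $O(N(S))$ time, if $S$ is given in increasing order and comparability in $S$ can be tested in constant time.*

First we show how to list the incomparable pairs of any sorted set $T\subseteq S$ in $O(\alpha_2(T))$ time. In one pass, form a chain in which $c_1=\min T$ and $c_{i+1}$ is the smallest element of $T$ above $c_i$. Any other $v\in T$ is incomparable with the last $c_i$ that is smaller than $v$. The chain elements incomparable with $v$ are consecutive, so we can list them by moving outward from this $c_i$. Then remove the chain from $T$ and repeat. In each round every element is either removed or reported in a new pair, so the time bound holds. Within the same bound, a distribution pass gives each $v\in T$ an increasing list of the smaller elements incomparable with it.

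Now, at a node $A$ of the tree, let $T$ consist of the elements smaller than and incomparable with all of $A$. The lists just computed are the corresponding sets for the children of $A$. Moreover $\alpha_2(T)$ counts $A$, its children, and its grandchildren. The sum over all nodes is at most $3N(S)$, and the claim is proved.

The *trie search* begins by putting the minimal elements of $Q$ other than $x$ into a queue. By (1), they form an initial segment of $R$. While the queue is nonempty, it removes the front element $v$ and does three things.

1. Every previously removed vertex $v'$ has its own scan of the region $\{z\in L:z\ge v'\}$, which receives its input one vertex at a time. Submit $v$ to those scans that have not yet stopped, which are kept in a list ordered by $v'$. Let $M_v$ be the set of all $v'$ whose scans accept $v$. Start a new scan for $v$.
2. Traverse the antichain tree of $M_v$. At each antichain $A$, find the trie node that spells $A\cup\{v\}$ in decreasing order, and collect its residents. This takes one dictionary query per antichain. If the node does not exist, omit the subtree.
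3. Sort the collected vertices and append them to the queue.

Each of the inner scans records its verdicts in an array, indexed by position in its input and enlarged by doubling. Two removed vertices $v'<z$ are incomparable if and only if the scan for $v'$ has accepted $z$. So, if we record the position at which each vertex was removed, step 2 has the constant-time comparability test that it needs.

To verify the search, suppose that the vertices removed so far, including $v$, are the elements of $L$ up to $v$ in increasing order. Step 2 then considers precisely the antichains of $L$ whose largest element is $v$. By the invariant, it collects precisely those $z\in Q$ that have $p(z)=v$ and whose lower covers in $Q$ all lie in $L$. These are the $z\in L$ with $p(z)=v$.

Every $z\in L$ has either $p(z)<x$ or $p(z)\in L$. Hence the vertices enqueued so far are those $z\in L$ with $p(z)\le v$. By (1) they form an initial segment of $L$, in increasing order, and this segment includes the successor of $v$ in $L$ if there is one. By induction, the search finds exactly $L$.

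The inner scans take $O(\alpha_8(L))=O(N(L))$ time, by (3) applied to the region $L$. The traversals take $O\bigl(\sum_vN(M_v)\bigr)$ time, and $\sum_vN(M_v)=N(L)-1$. The batches in step 3 are disjoint antichains of $L$, so even insertion sorting takes only $O(\alpha_2(L))$ time in all. Finally we read the arcs inside $L$, so that the update can be done as after a scan. There are $O(N(L))$ such arcs, since the head of each is examined by the inner scan for its tail. This proves (8).

Apart from fixed arrays of size $O(n)$, the trie search uses space at most proportional to the time it has run. It is abandoned as soon as a rival finishes. Therefore all the bounds of Section 4 remain valid.

**6. Removing the loops.** Let a *producer* emit the cycle $1\,W(P)\,0$ over and over, tagging the last symbol of each round. We claim that there is an integer constant $c$ such that

$$\text{every stretch of computation that emits }k\text{ symbols has at most }c(k+K)\text{ instructions.}\tag{9}$$

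Call a call *open* if it is in progress at the beginning or at the end of the stretch. The open calls form two nested sequences. The step and undoing of a call from $Q$ to $Q'$ cost $O(\mu(Q)-\mu(Q'))$, so these costs telescope to $O(K)$ along each sequence.

Apart from constant overhead per open call, all the remaining work belongs to maximal calls, or whole rounds, that lie entirely within the stretch. Such a call on a nonempty region $Q'$ emits $2N(Q')-2\ge N(Q')$ symbols. A left call costs $O(N(Q'))$, by (7) and (8), and a whole round costs $O(N(P))$. A right call costs $O(N(Q')+1+\deg x)$, where $x$ is the pivot of its caller. That caller is in progress at one end of the stretch, and nested callers have distinct pivots, so the terms $1+\deg x$ total $O(K)$. This proves (9).

Now let the producer write into a first-in-first-out buffer of capacity $K+1$. Fill the buffer initially, which takes $O(K)$ time by (9). Whenever a symbol is wanted, resume the producer for $c$ instructions, or until the buffer is full if that happens sooner. Then remove one symbol.

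A symbol is always available. For suppose that we are about to remove one, and that $r$ have been removed since the buffer was last full. The producer has executed $rc$ instructions since that time, so by (9) it has emitted at least $r-K$ symbols. The buffer therefore holds at least

$$(K+1)-r+(r-K)=1$$

symbol. Taking one symbol per step gives part (a) of the theorem, and taking two gives part (b).

**7. Launching.** The numbering, the function $p$, and the linked lists are easily prepared in $O(m+n)$ time. To make the lists of lower covers and the trie, place every vertex at the root and process $x=n,n-1,\ldots,1$. For each upper cover $z$ of $x$, append $x$ to the list of $z$ and move $z$ to the child with letter $x$. If that child already exists, it is the one most recently created at its parent, so no searching is needed. At the end all vertices reside where they should for $Q=P$.

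Only the dictionary remains. Its keys are at most $m$ pairs (node, letter). A static dictionary on $k$ keys, occupying $O(k)$ words and answering queries in constant worst-case time, can be built in $O(k)$ expected time [5], or deterministically in $O(k\log k)$ time [8]. This is the only place where chance enters, and it completes the proof of the theorem.

If the given digraph has redundant arcs, scanning will remove them. The numbering and $p$ can be computed as before, since $p(z)$ is the largest vertex with an arc to $z$. Process $x=n,n-1,\ldots,1$, assuming that the true lower covers exceeding $x$ have already been listed. Mark the heads of the arcs leaving $x$, and scan $\{x,\ldots,n\}$. Whenever a marked vertex is about to be accepted, append $x$ to its list and reject it instead.

This is correct because $z$ covers $x$ exactly when $x\to z$ and no lower cover of $z$ is above $x$, and because the scan examines all upper covers of $x$. By (3) the total time is $O(m+N(P))$; it is also $O(n(m+n))$. The procedure of Section 4 needs no dictionary. Thus *any* acyclic digraph can be handled deterministically in total time $O(m+N(P))$ and linear space, as promised.

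**8. Antichains and spiders.** The same machinery lists antichains. Let $V(\emptyset)$ be empty, and put

$$V(Q)=\begin{cases}[xy]\;V(R),&\text{if }L=\emptyset;\\[2pt] \overline{V(L)}\;x\;V(R),&\text{if }L\ne\emptyset.\end{cases}$$

Here $[xy]$ is a single move that toggles both $x$ and $y$, or only $x$ if $R=\emptyset$.

The antichains of $Q$ that contain $x$ are obtained by adding $x$ to those of $L$, and the others are the antichains of $R$. It follows by induction that $V(Q)$ leads from $\{x\}$ to $\emptyset$ through each antichain once. In the second case, for instance, it goes from $\{x\}$ to $\{x,y\}$, then to $\{y\}$, then to $\emptyset$. This recursion makes the same calls as (2), and it emits $N(Q)-1\ge N(Q)/2$ moves on a nonempty region. So the analysis above applies to the cycle $1\,V(P)$.

Therefore *the antichains of any poset can be generated looplessly and cyclically, within the resource bounds of the theorem, so that each step inserts an element, deletes an element, or exchanges an element for a comparable one.* Chvátal [3] proved that two independent sets of a graph are adjacent on its independent set polytope exactly when their symmetric difference induces a connected subgraph. Our steps consequently follow edges of the chain polytope, the convex hull of the antichains. Cardinal, Herkenrath, Mütze, and Verciani [2] traverse that polytope in $O(n)$ amortized time per vertex; we now need only $O(1)$ time in the worst case.

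Part (a) also carries the single-bit conclusion of [9] beyond spiders: *The disjoint union of any acyclic digraph and a spider with an even number of patterns has a Gray path that can be generated looplessly.* Let $\sigma_1,\ldots,\sigma_{2k}$ be the path that [9] generates for the spider. In the $i$th round of our cycle for the other digraph, let the symbol 0 switch between $\sigma_{2i-1}$ and $\sigma_{2i}$. Replace the final 0 of the round by the step from $\sigma_{2i}$ to $\sigma_{2i+1}$, or stop if $i=k$.

The evenness condition cannot be dropped. If a spider has an odd number of patterns, its numbers of even-weight and odd-weight patterns differ by 1. For its union with the diamond they differ by 2, so that union has no Gray path.

**9. Conclusions.** Arbitrary acyclic constraints are compatible with loopless generation in linear space, provided that two bits may change at once, and the diamond shows that this allowance is necessary. Our listing may use double steps when single steps would do, so the method of [9] remains preferable for spiders themselves.

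Two questions about launching are left open. One is whether deterministic linear time is possible; only the dictionary stands in the way. The other is whether a loopless generator can start after linear time when the input has redundant arcs. Our removal of those arcs is fast enough to keep the total time optimal, but it must be finished before the first step is taken.

## References

[1] Sofia Brenner and Jiří Fink, paper on Gray code enumeration of the ideals and antichains of a poset (2026). The result is quoted here as reported in [2].

[2] Jean Cardinal, Pia Herkenrath, Torsten Mütze, and Francesco Verciani, "A simple algorithm for computing Hamilton paths on independent set polytopes," arXiv:2609.07304 (2026).

[3] V. Chvátal, "On certain polytopes associated with graphs," *Journal of Combinatorial Theory* **B18** (1975), 138–154.

[4] Shimon Even and Yossi Shiloach, "An on-line edge-deletion problem," *Journal of the ACM* **28** (1981), 1–4.

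[5] Michael L. Fredman, János Komlós, and Endre Szemerédi, "Storing a sparse table with $O(1)$ worst case access time," *Journal of the ACM* **31** (1984), 538–544.

[6] Michel Habib, Raoul Medina, Lhouari Nourine, and George Steiner, "Efficient algorithms on distributive lattices," *Discrete Applied Mathematics* **110** (2001), 169–187.

[7] Michel Habib, Lhouari Nourine, and George Steiner, "Gray codes for the ideals of interval orders," *Journal of Algorithms* **25** (1997), 52–66.

[8] Torben Hagerup, Peter Bro Miltersen, and Rasmus Pagh, "Deterministic dictionaries," *Journal of Algorithms* **41** (2001), 69–85.

[9] Donald E. Knuth and Frank Ruskey, "Efficient coroutine generation of constrained Gray sequences," in *From Object-Orientation to Formal Methods*, Lecture Notes in Computer Science **2635** (2004).

[10] Yasunori Koda and Frank Ruskey, "A Gray code for the ideals of a forest poset," *Journal of Algorithms* **15** (1993), 324–340.

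[11] Gara Pruesse and Frank Ruskey, "Gray codes from antimatroids," *Order* **10** (1993), 239–252.

[12] Matthew B. Squire, *Gray Codes and Efficient Generation of Combinatorial Structures*, Ph.D. dissertation, North Carolina State University (1995).

[13] Takeaki Uno, "Two general methods to reduce delay and change of enumeration algorithms," technical report, National Institute of Informatics, Tokyo (2003).
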